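\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\spl}{\mathsf{sp}}
\newcommand{\mt}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Model Completion of the Theory of Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the continuous first-order theory of real Banach lattices has a
model completion. This theory is complete, decidable and separably categorical,
and its separable model is Tursi's universal homogeneous lattice. The proof rests
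on a duality formula: the least possible distance between two tuples in a common
Banach lattice is the largest discrepancy between the norms of their nonnegative
homogeneous $1$-Lipschitz functions. We then show that the automorphism group of
Tursi's lattice is extremely amenable, and that this lattice is the generic
separable Banach lattice. Lastly, among the nontrivial classes closed under
sublattices, ultraproducts and $\ell_\infty$-sums, we prove that those with a
model completion are exactly the classes of $r$-convex lattices with constant one.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an axiomatizable class of structures is whether its
existentially closed members are again axiomatizable. When they are, their theory
is the \emph{model companion} of the class, and it is a \emph{model completion}
when it also eliminates quantifiers. Continuous logic \cite{BBHU} allows one to
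ask this question about the structures of functional analysis. For Banach spaces
the answer is part of a well-developed picture.

\begin{itemize}
\item[] \textbf{Homogeneity}: the Gurarij space is the Fra\"iss\'e limit of the
finite-dimensional normed spaces \cite{BY}.

\item[] \textbf{Model theory}: its theory is separably categorical, and is the
model completion of the theory of Banach spaces \cite{BH}.

\item[] \textbf{Dynamics}: its linear isometry group is \emph{extremely
amenable}, i.e., each of its continuous actions on a nonempty compact Hausdorff
space has a fixed point \cite{BLLM}.
\end{itemize}

\subsection{Banach lattices}

For Banach lattices the first item is known. Tursi \cite{Tursi} and,
independently, Avil\'es and Tradacete \cite{AT} proved the amalgamation property,
and Tursi constructed the Fra\"iss\'e limit $\B$ of the finitely generated Banach
lattices.

The other two items have been established for special classes. Quantifier
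elimination holds for atomless $L_p$ lattices \cite[\S17]{BBHU} and for doubly
atomless $L_p(L_q)$ lattices with $p/q\notin\N$ \cite{HR}. Extreme amenability is
known for $L_p$ \cite{GP} and for a homogeneous $M$-space \cite{FLMT}. For the
class of all Banach lattices, as far as we know, both of the following questions
were open.
\begin{enumerate}
\item Does the theory of Banach lattices have a model companion?
\item Is the automorphism group of $\B$ extremely amenable?
\end{enumerate}

Amalgamation does not settle the first question. Abelian lattice-ordered groups
\cite{GlP}, C$^*$-algebras \cite{EFKV} and operator systems \cite{GL} all
amalgamate, and none of these classes has a model companion. The argument for
Banach spaces uses the fact that $n$ vectors generate a space of dimension at
most $n$. In contrast, two vectors suffice to generate the lattice $\B$
\cite{Tursi}, which contains every separable Banach lattice.

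\subsection{Contributions of this work}

We answer both questions positively. A tuple $a$ in a Banach lattice is described
by the numbers $\|f(a)\|$, where $f$ ranges over the Riesz space of continuous
positively homogeneous functions on $\R^n$. We show that
\[
\min\Big\|\sum_{i}|a_i-b_i|\Big\|\;=\;\sup_f\big|\,\|f(a)\|-\|f(b)\|\,\big| .
\]
The minimum is over all ways of placing copies of $a$ and $b$ in one Banach
lattice, and the supremum is over the nonnegative $f$ that are $1$-Lipschitz for
the $\ell_1$ norm. These functions form a compact set. Hence, up to any given
error, there are only finitely many configurations of $n$ vectors of norm at most
one. This compactness replaces finite dimensionality.

For the second question we show that approximate symmetries of a configuration
can be realized by permuting the coordinates of a lattice
$\ell_\infty^m(\ell_1^k)$. Concentration of measure then produces fixed points.

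\subsection{Technical results}

The formula above is a special case of a gluing theorem
(Theorem~\ref{thm:glue}). From it we obtain our main result
(Theorem~\ref{thm:main}): an explicit list of axioms $T^*$ is a model completion
of the theory of Banach lattices. The theory $T^*$ has $\B$ as its only separable
model (Theorem~\ref{thm:cat}) and is decidable (Theorem~\ref{thm:dec}). The
finite extension theorem for symmetries is Theorem~\ref{thm:sym}, and extreme
amenability is Theorem~\ref{thm:ea}. Finally, Theorem~\ref{thm:classes}
determines which classes closed under sublattices, ultraproducts and
$\ell_\infty$-sums have a model completion.

\subsection{Organization of this work}\leavevmode

\smallskip\noindent
\textbf{Section \ref{sec:back}: Technical background.} We fix notation and state
the known results that we use.

\smallskip\noindent
\textbf{Section \ref{sec:types}: Types and their distance.} We prove the gluing
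theorem and an effective finite-dimensional approximation.

\smallskip\noindent
\textbf{Section \ref{sec:mc}: The model completion.} We introduce $T^*$ and prove
quantifier elimination, categoricity and decidability.

\smallskip\noindent
\textbf{Section \ref{sec:group}: The automorphism group.} We prove extreme
amenability.

\smallskip\noindent
\textbf{Section \ref{sec:app}: Applications to Tursi's lattice.} We derive three
consequences whose statements do not involve logic.

\smallskip\noindent
\textbf{Section \ref{sec:other}: Other classes of Banach lattices.} We prove the
classification.

\smallskip\noindent
\textbf{Section \ref{sec:concl}: Conclusions.} We mention some remaining
questions.

\smallskip\noindent
\textbf{Appendix \ref{sec:appendix}} proves a combinatorial lemma used in
Section~\ref{sec:group}.

\section{Technical background}\label{sec:back}

\subsection{Riesz spaces and functional calculus}

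All spaces are real. A \emph{Riesz seminorm} on a Riesz space (vector lattice) is
a seminorm $p$ such that $|f|\le|g|$ implies $p(f)\le p(g)$. Dividing by its
kernel and completing gives a Banach lattice. Sublattices of Banach lattices are
closed linear sublattices. \emph{Embeddings}, \emph{isomorphisms} and
\emph{automorphisms} are linear, isometric and preserve the lattice operations.

For $s\in\R^n$ put $\rho(s)=\sum_i|s_i|$, and let $\Omega_n=\{s:\rho(s)=1\}$.
Distances in $\R^n$ always refer to $\rho$. Let $H_n$ be the Riesz space of
continuous functions $f:\R^n\to\R$ with $f(cs)=cf(s)$ for $c\ge0$. In particular
$H_0=\{0\}$. Restriction identifies $H_n$ with $C(\Omega_n)$, and we give it the
supremum norm. A \emph{term} is an element of the Riesz subspace generated by the
coordinate functions. Terms are Lipschitz, and they are dense in $H_n$ by the
Stone--Weierstrass theorem.

The next theorem comes from the Kakutani--Yosida representation of a Riesz space
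with strong unit by continuous functions.

\begin{theorem}[Yudin, Krivine; {\cite[Theorem 1.d.1]{LT}}]\label{thm:calc}
For every Banach lattice $X$ and $a\in X^n$ there is a unique Riesz homomorphism
$H_n\to X$, written $f\mapsto f(a)$, which sends the $i$-th coordinate to $a_i$.
\end{theorem}

Thus pointwise inequalities between members of $H_n$ hold in every Banach
lattice. By uniqueness, the calculus commutes with Riesz homomorphisms and with
substitutions. We norm $X^n$ by
\[
\|a\|=\|\rho(a)\|=\Big\|\sum_i|a_i|\Big\|,\qquad\text{so that}\qquad
\max_i\|a_i\|\le\|a\|\le\sum_i\|a_i\|.
\]

\subsection{Positive functionals}

By the Riesz--Markov--Kakutani theorem, a positive linear functional $\mu$ on
$H_n$ is a finite measure on $\Omega_n$. Its \emph{mass} is $\mu(\rho)$. For a
Riesz seminorm $q$ on $H_n$, let $K_q$ be the set of positive linear functionals
$\mu$ with $\mu\le q$.

\begin{lemma}\label{lem:hb}
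Let $E$ be a Riesz subspace of $H_n$. Every positive linear functional $\mu$ on
$E$ with $\mu\le q$ extends to a member of $K_q$. In particular,
$q(f)=\max_{\mu\in K_q}\mu(|f|)$ for all $f\in H_n$.
\end{lemma}
\begin{proof}
On $E$ we have $\mu(f)\le\mu(f^+)\le q(f^+)$. The map $f\mapsto q(f^+)$ is
sublinear, so the Hahn--Banach theorem gives an extension dominated by it. This
extension is nonpositive on every $f\le0$, hence lies in $K_q$. For the last
claim take $E=\R|f|$.
\end{proof}

\subsection{Continuous logic}

We follow \cite{BBHU}. A Banach lattice is viewed as the metric structure given
by its closed unit ball, with $0$, the norm, the modulus, and the operations
$\alpha x+\beta y$ for rational $\alpha,\beta$ with $|\alpha|+|\beta|\le1$. Every
term with rational coefficients is a positive multiple of a term of this
countable language. Let $T$ be the theory of Banach lattices. It is
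\emph{inductive}, i.e., preserved under completed unions of chains.

A model $X$ is \emph{existentially closed} if $\inf_y\varphi(a,y)$ has the same
value in $X$ as in every extension, for all quantifier-free $\varphi$ and all $a$
in $X$. Every model of an inductive theory embeds in an existentially closed one.
Two theories are \emph{companions} if every model of either embeds in a model of
the other. A \emph{model completion} is a companion in which every formula is a
uniform limit of quantifier-free formulas.

For a complete theory, the distance $d$ between two complete $n$-types is the
infimum of $\max_i\|a_i-b_i\|$ over their realizations $a,b$ in a common model.

\begin{theorem}[Ryll-Nardzewski theorem; {\cite[\S12]{BBHU}}]\label{thm:rn}
Suppose that a complete theory in a countable language has a $d$-compact space of
$n$-types for every $n$. Then it has a unique separable model up to isomorphism.
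In this model, a tuple can be moved by automorphisms arbitrarily close to any
tuple of the same type.
\end{theorem}

\begin{theorem}[{\cite[Lemma 1.20]{BH}}]\label{thm:bh}
Suppose that the models of an inductive theory amalgamate over common
substructures, and that the restriction map from quantifier-free $(n+1)$-types to
quantifier-free $n$-types is open for every $n$. Then the theory has a model
completion.
\end{theorem}

\begin{theorem}[Tursi \cite{Tursi}]\label{thm:tursi}
Up to isomorphism there is exactly one separable Banach lattice $\B$ such that
every separable Banach lattice embeds in $\B$, and every embedding of a finitely
generated sublattice of $\B$ into $\B$ is a pointwise limit of automorphisms.
\end{theorem}

\section{Types and their distance}\label{sec:types}

In this section we describe tuples by seminorms, and compute how close two tuples
can be placed.

\begin{definition}[Types]
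An \emph{$n$-type} is a Riesz seminorm on $H_n$, and $S_n$ is the set of
$n$-types. The type of $a\in X^n$ is given by $\tp(a)(f)=\|f(a)\|$. For
$q\in S_{n+l}$, its restriction to functions of the first $n$ variables is
$q|_n$. We write $S_n^1$ for the set of $n$-types with value at most $1$ on each
coordinate function.
\end{definition}

Every $q\in S_n$ is the type of the coordinate functions in the completion of
$H_n/\ker q$. Two tuples have the same type exactly when they correspond under an
isomorphism of the sublattices that they generate. Hence $S_n^1$, with pointwise
convergence, is the space of quantifier-free $n$-types of $T$.

\begin{definition}[Distance]
Let $\Lip_n$ be the set of nonnegative $1$-Lipschitz members of $H_n$. For
$p,q\in S_n$, and for positive functionals $\mu,\nu$ on $H_n$, put
\[
D(p,q)=\sup_{f\in\Lip_n}|p(f)-q(f)|,\qquad
W(\mu,\nu)=\sup_{f\in\Lip_n}|\mu(f)-\nu(f)|.
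\]
\end{definition}

Note that $\rho\in\Lip_n$, and that $0\le f\le\rho$ for every $f\in\Lip_n$. By
the Arzel\`a--Ascoli theorem, $\Lip_n$ is compact in $H_n$.

\begin{lemma}\label{lem:compact}
$D$ is a metric on $S_n$ inducing the topology of pointwise convergence, and
$S_n^1$ is compact. For $a,b\in X^n$ we have $D(\tp(a),\tp(b))\le\|a-b\|$.
\end{lemma}
\begin{proof}
A type $p$ is $p(\rho)$-Lipschitz as a function on $H_n$. If a net $(p_i)$
converges to $p$ in either sense, then $p_i(\rho)\to p(\rho)$, so the $p_i$ are
eventually equi-Lipschitz. Pointwise convergence is therefore uniform on the
compact set $\Lip_n$. Conversely, $D$-convergence gives convergence at $|\tau|$,
hence at $\tau$, for every term $\tau$, and then everywhere by density. This also
shows that $D$ separates points. Compactness of $S_n^1$ follows from Tychonoff's
theorem. For the last claim, apply Theorem~\ref{thm:calc} to the inequality
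$|f(s)-f(t)|\le\rho(s-t)$.
\end{proof}

\begin{example}
In $\ell_2^2$, the pairs $(e_1,e_2)$ and
$\big((e_1+e_2)/\sqrt2,(e_1-e_2)/\sqrt2\big)$ give the same norm to every linear
combination. The function $|s_1|\wedge|s_2|$ has norm $0$ at the first pair and
$1$ at the second, so their types are at distance at least $1$.
\end{example}

\begin{example}
The pair $(1,t)$ generates $L_1[0,1]$. Replacing $t$ by a nearby step function
changes the type very little, although the new pair generates a
finite-dimensional lattice. So close types need not generate linearly isomorphic
spaces.
\end{example}

\subsection{The gluing theorem}

\begin{theorem}[Gluing]\label{thm:glue}
Let $X$ be a Banach lattice, $a\in X^n$ and $q\in S_{n+l}$, where $n,l\ge0$. Put
$\delta=D(\tp(a),q|_n)$. There are a Banach lattice $Z\supseteq X$ and tuples
$b\in Z^n$, $b'\in Z^l$ such that
\[
\tp(b,b')=q\qquad\text{and}\qquad\|a-b\|=\delta .
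\]
In particular, $D(\tp(a,b'),q)\le\delta$.
\end{theorem}
\begin{proof}
We use variables $s,t\in\R^n$, $t'\in\R^l$ and $u=(u_x)_{x\in X}\in\R^X$. Let $H$
be the Riesz space of continuous positively homogeneous functions depending on
finitely many of these variables. If $f\in H$ depends only on $(s,u)$, let $p(f)$
be the norm of the element of $X$ obtained by substituting $a$ for $s$ and $x$
for $u_x$. For $h\in H$ define
\[
N(h)=\inf\{p(f)+q(g)+\lambda\delta\},
\]
the infimum being over all functions $f,g\ge0$ in $H$ and reals $\lambda\ge0$
such that
\begin{equation}\label{eq:dom}
|h(s,u,t,t')|\le f(s,u)+g(t,t')+\lambda\rho(s-t)\qquad\text{for all }s,u,t,t'.
\end{equation}
Such triples exist, because $|h|$ is bounded by a multiple of the sum of the
moduli of its variables. Triples can be added and scaled, so $N$ is a Riesz
seminorm.

Suppose that $h$ depends only on $(s,u)$. Clearly $N(h)\le p(h)$. For the
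converse, take a triple satisfying \eqref{eq:dom} and put
\[
\hat g(s)=\inf_{t,t'}\big(g(t,t')+\lambda\rho(s-t)\big).
\]
The function $\hat g$ is nonnegative, positively homogeneous and
$\lambda$-Lipschitz, so it lies in $\lambda\Lip_n$. Moreover
$\hat g(t)\le g(t,t')$ and $|h(s,u)|\le f(s,u)+\hat g(s)$ everywhere. By the
definition of $\delta$,
\[
p(h)\le p(f)+\tp(a)(\hat g)\le p(f)+q|_n(\hat g)+\lambda\delta
\le p(f)+q(g)+\lambda\delta .
\]
Hence $N(h)=p(h)$. The same argument, with
$\hat f(t)=\inf_{s,u}(f(s,u)+\lambda\rho(s-t))$, gives $N(h)=q(h)$ when $h$
depends only on $(t,t')$.

Let $Z$ be the completion of $H/\ker N$. Since $N$ extends $p$, the map
$x\mapsto[u_x]$ is an embedding of $X$ which sends $a_i$ to $[s_i]$. Let $b$ and
$b'$ be the classes of $t$ and $t'$. Since $N$ extends $q$, we have
$\tp(b,b')=q$. The triple $(0,0,1)$ shows that $\|a-b\|\le\delta$. The reverse
inequality and the last claim follow from Lemma~\ref{lem:compact}.
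\end{proof}

\begin{corollary}[Duality formula]\label{cor:dual}
For $p,q\in S_n$, the number $D(p,q)$ is the minimum of $\|a-b\|$ over all tuples
$a,b$ of types $p,q$ in a common Banach lattice.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:compact} with the case $l=0$ of Theorem~\ref{thm:glue}.
\end{proof}

\subsection{Finite-dimensional types}

A \emph{list} is a finite sequence $V=(v_1,\dots,v_k)$ of vectors of $\R^n$. We
also regard it as the positive functional $V(f)=\sum_if(v_i)$. A nonempty finite
family $A$ of lists defines the type
\[
q_A(f)=\max_{V\in A}V(|f|).
\]
Pad the lists with zero vectors to a common length $k$. Then $q_A$ is the type of
the $n$-tuple in $\ell_\infty^A(\ell_1^k)$ whose value at the coordinate $(V,i)$
is the $i$-th vector of $V$.

\begin{lemma}\label{lem:disc}
Let $R,\eta>0$ and let $\Sigma$ be a finite $\eta$-net of $\Omega_n$. Let
$\mathcal A$ be the finite set of lists
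$(\alpha_\sigma\sigma)_{\sigma\in\Sigma}$ in which each $\alpha_\sigma$ is a
nonnegative integer multiple of $\eta/\#\Sigma$ and
$\sum_\sigma\alpha_\sigma\le R$. For every $q\in S_n$ with $q(\rho)\le R$ there
is a nonempty $A\subseteq\mathcal A$ whose Hausdorff distance from $K_q$, with
respect to $W$, is at most $(R+1)\eta$. Consequently $D(q,q_A)\le(R+1)\eta$.
\end{lemma}
\begin{proof}
Each $\mu\in K_q$ is a measure on $\Omega_n$ of mass at most $R$. Push it forward
along a Borel nearest-point map to $\Sigma$, and round the resulting masses down
to multiples of $\eta/\#\Sigma$. For $f\in\Lip_n$, the first step changes
$\mu(f)$ by at most $R\eta$ and the second by at most $\eta$. Let $A$ be the set
of all lists obtained in this way. The last claim follows from
Lemma~\ref{lem:hb}.
\end{proof}

\subsection{Relation with other works in the literature}

The case $\delta=0$ of Theorem~\ref{thm:glue} is a form of the amalgamation
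theorem of \cite{Tursi,AT}. The density of the types $q_A$, without a bound on
the size of $A$, is also in \cite{Tursi}. Ben Yaacov and Henson \cite{BH} prove
the analogue of Corollary~\ref{cor:dual} for Banach spaces, with linear test
functions, and derive a model completion from it. Section~\ref{sec:mc} follows
their plan.

The passage from $g$ to $\hat g$ is the infimal convolution used to prove
Kantorovich--Rubinstein duality \cite{Villani}. That duality has been extended to
convex sets of probability measures in \cite{LL} and \cite{Wild}.
Corollary~\ref{cor:dual} can be read as a homogeneous counterpart of those
results, applied to the sets $K_q$.

\section{The model completion}\label{sec:mc}

By the Stone--Weierstrass theorem and Lemma~\ref{lem:compact}, every continuous
function on $S_n^1$ is a uniform limit of functions defined by quantifier-free
formulas. This applies to $D(\cdot,q)$. Each of the conditions below is therefore
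expressed by a set of sentences.

\begin{definition}
The theory $T^*$ consists of $T$ and, for all $n\ge0$ and $q\in S^1_{n+1}$, the
condition
\begin{equation}\tag{$E_q$}
\inf_{y}D(\tp(x,y),q)\le D(\tp(x),q|_n)\qquad\text{for all }x=(x_1,\dots,x_n).
\end{equation}
All variables range over the unit ball.
\end{definition}

\begin{theorem}\label{thm:main}
$T^*$ is a model completion of the theory of Banach lattices, and it is complete.
\end{theorem}
\begin{proof}
Let $X$ be existentially closed, let $a$ be an $n$-tuple in its unit ball and let
$q\in S^1_{n+1}$. Theorem~\ref{thm:glue} gives an element $b'$ of an extension
with $D(\tp(a,b'),q)\le D(\tp(a),q|_n)$. Also $\|b'\|\le1$, because
$\tp(b,b')=q$. By existential closedness, $(E_q)$ holds in $X$. So every Banach
lattice embeds in a model of $T^*$, and the two theories are companions.

For quantifier elimination it suffices to treat formulas with Lipschitz
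connectives, since these approximate all formulas uniformly. We show by induction
that for each such $\varphi(x_1,\dots,x_n)$ there is a $D$-Lipschitz function
$\hat\varphi$ on $S_n^1$ with $\varphi(a)=\hat\varphi(\tp(a))$ in every model of
$T^*$.

An atomic formula has the form $\|\tau(x)\|$ for a term $\tau$. We take
$\hat\varphi(p)=p(|\tau|)$, which is Lipschitz because $|\tau|$ is a multiple of
a member of $\Lip_n$. Connectives are immediate, and $\sup$ reduces to $\inf$.
Suppose that $\varphi(x,y)$ has been treated and that $\hat\varphi$ is
$C$-Lipschitz. We claim that in every model of $T^*$
\begin{equation}\label{eq:qe}
\inf_y\varphi(a,y)=\min_{q\in S^1_{n+1}}\Big(\hat\varphi(q)+C\,D(\tp(a),q|_n)\Big).
\end{equation}
For the inequality $\ge$, take $q=\tp(a,y)$. For the inequality $\le$, fix $q$,
note that $\varphi(a,y)\le\hat\varphi(q)+C\,D(\tp(a,y),q)$, and apply $(E_q)$.
The right-hand side of \eqref{eq:qe} is a $C$-Lipschitz function of $\tp(a)$,
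which completes the induction.

Each $\hat\varphi$ is a uniform limit of quantifier-free formulas, so $T^*$
eliminates quantifiers. Since $S_0$ is a single point, every sentence has the
same value in all models of $T^*$.
\end{proof}

\subsection{The separable model}

\begin{theorem}\label{thm:cat}
Up to isomorphism, $\B$ is the only separable model of $T^*$. If $G$ is its
automorphism group, then for all $a,b\in\B^n$
\begin{equation}\label{eq:orbit}
\inf_{g\in G}\|ga-b\|=D(\tp(a),\tp(b)).
\end{equation}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, the space of complete $n$-types of $T^*$ is $S_n^1$.
The lattice given by Corollary~\ref{cor:dual} embeds in a model of $T^*$, so
$d\le D$. Hence $S_n^1$ is $d$-compact, and Theorem~\ref{thm:rn} gives a unique
separable model $X$.

Every separable Banach lattice embeds in a model of $T^*$, and therefore in $X$
by the L\"owenheim--Skolem theorem. By Theorem~\ref{thm:rn} and scaling, tuples
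of $X$ with the same type are approximately conjugate under automorphisms. So
$X\cong\B$ by Theorem~\ref{thm:tursi}.

In \eqref{eq:orbit}, the inequality $\ge$ is Lemma~\ref{lem:compact}. By
Corollary~\ref{cor:dual} and universality, $\B$ contains tuples $a',b'$ with the
types of $a,b$ and with $\|a'-b'\|=D(\tp(a),\tp(b))$. Choose $g_1,g_2\in G$
moving $a$ close to $a'$ and $b$ close to $b'$, and take $g=g_2^{-1}g_1$.
\end{proof}

\subsection{Decidability}

For algorithmic purposes we use the connectives $0$, $1$, $x/2$ and
$\max(x-y,0)$, which suffice to approximate all formulas \cite[\S6]{BBHU}.

\begin{theorem}\label{thm:dec}
There is an algorithm which, given a sentence and a rational $\eps>0$, computes
the value of the sentence in $T^*$ up to $\eps$.
\end{theorem}
\begin{proof}
Call a type \emph{rational} if it is given as $q_A$ for a family $A$ of lists of
rational vectors.

First, we can compute arbitrarily fine finite nets of $S_n^1$ consisting of
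rational types. Apply Lemma~\ref{lem:disc} with $R=n$ and rational $\eta$ and
$\Sigma$. List all the types $q_A$ with $\emptyset\ne A\subseteq\mathcal A$, and
divide each by the least $c\ge1$ that brings it into $S_n^1$. If $q\in S_n^1$ and
$D(q,q_A)\le\eps$, then $c\le1+\eps$, and so $D(q,q_A/c)\le(n+1)\eps$.

Second, $D$ is computable on rational types. Two such types involve the values of
$f$ on a finite set $F$ of rational vectors. A family $(\alpha_v)_{v\in F}$ of
nonnegative reals is the restriction of some $f\in\Lip_n$ exactly when
\[
\alpha_v\le c\,\alpha_w+\rho(v-cw)\qquad\text{for all }v,w\in F\text{ and }c\ge0 .
\]
Indeed the condition is necessary, and when it holds the function
$f(s)=\inf_{w\in F,\,c\ge0}(c\alpha_w+\rho(s-cw))$ is an extension in $\Lip_n$.
So the distance is effectively definable in the real field, and Tarski's decision
procedure computes it to any precision.

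Now a Lipschitz constant for each $\hat\varphi$ can be read off from $\varphi$.
By induction on $\varphi$, we can compute $\hat\varphi$ at rational types to any
precision. In the quantifier step, restricting the minimum in \eqref{eq:qe} to an
$\eps$-net changes it by at most $2C\eps$.
\end{proof}

\section{The automorphism group}\label{sec:group}

In this section $G$ is the automorphism group of $\B$, with the topology of
pointwise convergence. We first realize symmetries in finite dimension, and then
apply concentration of measure.

\subsection{Finite symmetric approximations}

For lists $V,V'$ in $\R^n$, let $\mt(V,V')$ be the least value of
$\sum_i\rho(v_i-v'_i)$ that can be obtained by adding zero vectors to the two
lists and reordering them. Lists which are close for $W$ may be far apart for
$\mt$: consider $(v)$ and $(v/2,v/2)$. The following operation removes this
difference.

\begin{definition}[Harmonic splitting]
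Let $h_M=\sum_{i=1}^M1/i$. The list $\spl_MV$ is obtained from $V$ by replacing
each entry $v$ with the $M$ vectors $v/(i\,h_M)$, $1\le i\le M$.
\end{definition}

By homogeneity, $V$ and $\spl_MV$ define the same functional. The next lemma is
proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:split}
For all $n$ and $R,\eps>0$ there is $\delta>0$ with the following property. If
$V,V'$ are lists in $\R^n$ of mass at most $R$ and $W(V,V')\le\delta$, then
$\mt(\spl_MV,\spl_MV')\le\eps$ for all sufficiently large $M$.
\end{lemma}

A \emph{block permutation} of $\ell_\infty^I(\ell_1^m)$ is a permutation of the
coordinates that maps each block $\{w\}\times\{1,\dots,m\}$ onto a block. Block
permutations form a finite group of automorphisms.

\begin{theorem}\label{thm:sym}
Let $a^1,\dots,a^k\in X^n$ have the same type, and let $\eps>0$. There are a
finite-dimensional lattice $Y=\ell_\infty^I(\ell_1^m)$, a tuple $b\in Y^n$ and
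block permutations $\gamma_1,\dots,\gamma_k$ of $Y$ such that
\[
D\big(\tp(a^1,\dots,a^k),\ \tp(\gamma_1b,\dots,\gamma_kb)\big)<\eps .
\]
\end{theorem}
\begin{proof}
It suffices to obtain the bound $(k+1)\eps$. Let $p$ be the common type of the
$a^j$, let $q=\tp(a^1,\dots,a^k)$ and fix $R>q(\rho)$. Take $\delta\le\eps$ as in
Lemma~\ref{lem:split}.

Let $\pi_j:\R^{nk}\to\R^n$ be the projection onto the $j$-th group of
coordinates. It acts on lists entrywise, and on functionals by
$(\pi_j\mu)(f)=\mu(f\circ\pi_j)$. It increases neither masses nor $W$. Since
$q(f\circ\pi_j)=p(f)$, Lemma~\ref{lem:hb} gives $\pi_jK_q=K_p$ for every $j$.

\emph{Step 1: a finite alphabet.} By Lemma~\ref{lem:disc} there is a finite set
$A$ of lists in $\R^{nk}$, of mass at most $R$, whose Hausdorff distance from
$K_q$ is less than $\delta/4$. For all $i,j$ and $V\in A$ we can choose
$\tau_{ij}V\in A$ with
\[
W(\pi_iV,\ \pi_j\tau_{ij}V)\le\delta/2 .
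\]
To do so, take $\mu\in K_q$ within $\delta/4$ of $V$, then $\mu'\in K_q$ with
$\pi_j\mu'=\pi_i\mu$, and then $\tau_{ij}V\in A$ within $\delta/4$ of $\mu'$.

\emph{Step 2: permuting the blocks.} The maps $\tau_{ij}$ need not be injective,
so we pass from letters to words. Choose $L$ with $R/L\le\delta/2$. Let $I$ be
the set of words $w=V_0V_1\cdots V_l$ over the alphabet $A$ with $0\le l\le L$,
and attach to $w$ the list
\[
U_w=(1-l/L)\,V_l .
\]
Call $w$ \emph{terminal} if $l=L$. In that case $U_w$ consists of zero vectors.
If $w$ is not terminal, let $w^{ij}$ be $w$ followed by the letter
$\tau_{ij}V_l$. The map $w\mapsto w^{ij}$ is injective, and
\begin{equation}\label{eq:step}
W(\pi_iU_w,\ \pi_jU_{w^{ij}})\le\delta/2+R/L\le\delta .
\end{equation}

We claim that for each $j$ there is a permutation $\theta_j$ of $I$ with
\begin{equation}\label{eq:theta}
W(\pi_1U_w,\ \pi_jU_{\theta_j(w)})\le\delta\qquad\text{for all }w\in I.
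\end{equation}
Take a left copy and a right copy of $I$. Draw an arrow from each non-terminal
left word $w$ to the right word $w^{1j}$, and from each non-terminal right word
$w$ to the left word $w^{j1}$. Every vertex has at most one incoming and at most
one outgoing arrow, and arrows increase length. So the graph is a disjoint union
of paths, each ending at a terminal word. Along each path, pair the first vertex
with the second, the third with the fourth, and so on. These pairs satisfy
\eqref{eq:theta} by \eqref{eq:step}. The unpaired words are terminal, and there
are equally many on the two sides. Their lists are zero, so we may pair them
arbitrarily. This proves the claim.

\emph{Step 3: permuting inside the blocks.} By Lemma~\ref{lem:split}, and since
$I$ is finite, there is one $M$ such that
\begin{equation}\label{eq:match}
\mt(\spl_M\pi_1U_w,\ \spl_M\pi_jU_{\theta_j(w)})\le\eps\qquad\text{for all }w,j.
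\end{equation}
Pad the lists $\spl_MU_w$ with zeros to a common length $m$, at least twice the
greatest of their lengths. Each bound \eqref{eq:match} is then achieved by a
permutation of $\{1,\dots,m\}$.

Let $Y=\ell_\infty^I(\ell_1^m)$, and let $c=(c^1,\dots,c^k)\in Y^{nk}$ be the
tuple whose value at $(w,i)$ is the $i$-th vector of $\spl_MU_w$. Its type is
$q_A$: the one-letter words give all the lists of $A$, and the other words give
multiples of these by factors in $[0,1]$. Hence $D(\tp(c),q)\le\eps$.

The permutation $\theta_j$ and the permutations achieving \eqref{eq:match}
together define a block permutation $\gamma_j$. As $\spl_M$ commutes with
$\pi_j$, we have $\|\gamma_jc^1-c^j\|\le\eps$. Put $b=c^1$. Then
$\|(\gamma_1b,\dots,\gamma_kb)-c\|\le k\eps$, and Lemma~\ref{lem:compact}
concludes the proof.
\end{proof}

\subsection{Extreme amenability}

The rest of the argument is the concentration method of Gromov and Milman
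\cite{GM}, in the form used by Pestov \cite{Pestov} and by Melleray and Tsankov
\cite{MT}. We give the details because Theorem~\ref{thm:sym} preserves types only
approximately.

\begin{lemma}\label{lem:osc}
Let $a\in\B^n$, $h_1,\dots,h_k\in G$ and $\eps>0$, and let $\mathcal F$ be a
finite set of Lipschitz functions $\B^n\to\R$. There is $g\in G$ such that
$|F(gh_ia)-F(gh_ja)|\le\eps$ for all $F\in\mathcal F$ and all $i,j$.
\end{lemma}
\begin{proof}
We may assume that the functions are $1$-Lipschitz, and it suffices to obtain the
bound $4\eps$. Apply Theorem~\ref{thm:sym} to $a^j=h_ja$, obtaining $Y$, $b$ and
$\gamma_1,\dots,\gamma_k$. Let $\Gamma$ be the group of block permutations of
$Y$. Give $Y^N$ the lattice norm $\frac1N\sum_{\nu}\|y_\nu\|$, and embed it in
$\B$.

For $\sigma\in\Gamma^N$, let $b_\sigma\in\B^n$ be the image of $b$ under the
embedding $y\mapsto(\sigma_1y,\dots,\sigma_Ny)$ of $Y$. Write
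$\sigma\gamma=(\sigma_1\gamma,\dots,\sigma_N\gamma)$. The same embedding sends
$\gamma b$ to $b_{\sigma\gamma}$, so for every $\sigma$
\begin{equation}\label{eq:same}
\tp(b_{\sigma\gamma_1},\dots,b_{\sigma\gamma_k})=\tp(\gamma_1b,\dots,\gamma_kb).
\end{equation}

Choose $\sigma$ uniformly at random. Changing one of its coordinates moves
$b_\sigma$ by at most $2\|b\|/N$. A function of $N$ independent variables which
changes by at most $\beta$ when one variable changes has variance at most
$N\beta^2/2$, by the Efron--Stein inequality \cite{Steele}. So each $F(b_\sigma)$
has variance at most $2\|b\|^2/N$. Let $e_F$ be its mean. Each $\sigma\gamma_j$
is also uniformly distributed. For large $N$, Chebyshev's inequality and the
union bound therefore give one $\sigma$ with
\[
|F(b_{\sigma\gamma_j})-e_F|\le\eps\qquad\text{for all }F\in\mathcal F\text{ and all }j.
\]
By \eqref{eq:same} and \eqref{eq:orbit}, there is $g\in G$ with
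$\|gh_ja-b_{\sigma\gamma_j}\|\le\eps$ for all $j$. Then every $F(gh_ja)$ is
within $2\eps$ of $e_F$.
\end{proof}

\begin{theorem}\label{thm:ea}
The automorphism group of $\B$ is extremely amenable.
\end{theorem}
\begin{proof}
Let $G$ act continuously on a compact Hausdorff space $K$, and fix $z_0\in K$.
Let $\Phi$ be a finite set of continuous functions $K\to[0,1]$, let
$h_1=1,h_2,\dots,h_k\in G$, and let $\eps>0$. By compactness of $K$ there are a
tuple $a$ in $\B$ and $\delta>0$ such that, for $v\in G$,
\[
\|va-a\|<\delta\quad\Longrightarrow\quad|\phi(vz)-\phi(z)|\le\eps
\quad\text{for all }\phi\in\Phi,\ z\in K .
\]
For $\phi\in\Phi$ define the Lipschitz function
\[
F_\phi(x)=\inf_{u\in G}\big(\phi(u^{-1}z_0)+\|x-ua\|/\delta\big).
\]
For every $g\in G$ we have
$\phi(g^{-1}z_0)-\eps\le F_\phi(ga)\le\phi(g^{-1}z_0)$. The upper bound is given
by $u=g$. For the lower bound, a term with $\|ga-ua\|\ge\delta$ is at least $1$,
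and to any other term we apply the implication above with $v=u^{-1}g$ and
$z=g^{-1}z_0$.

Take $g$ as in Lemma~\ref{lem:osc} for the functions $F_\phi$. The point
$z=g^{-1}z_0$ satisfies
\[
|\phi(h_j^{-1}z)-\phi(z)|\le3\eps\qquad\text{for all }\phi\in\Phi\text{ and all }j.
\]
As $\Phi$, the $h_j$ and $\eps$ vary, these conditions define closed subsets of
$K$ with the finite intersection property. A point in all of them is fixed by
$G$.
\end{proof}

\section{Applications to Tursi's lattice}\label{sec:app}

Our first application shows that the homogeneity of $\B$ is stable under small
distortions, with a bound depending only on the dimension. This is the kind of
uniformity studied in \cite{FLMT}.

\begin{corollary}
Let $E$ be an $n$-dimensional sublattice of $\B$, and let $u:E\to\B$ be a Riesz
homomorphism with $\big|\|ux\|-\|x\|\big|\le\delta\|x\|$ for all $x\in E$. Then
$\inf_{g\in G}\|g|_E-u\|\le n\delta$.
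\end{corollary}
\begin{proof}
Let $a$ be the tuple of normalized atoms of $E$. For $f\in\Lip_n$ we have
$f(a)\in E$, $f(ua)=uf(a)$ and $\|f(a)\|\le n$. Hence
$D(\tp(a),\tp(ua))\le n\delta$. A vector $x$ of the unit ball of $E$ has
coordinates of modulus at most $1$, so $\|gx-ux\|\le\|ga-ua\|$. Now apply
\eqref{eq:orbit}.
\end{proof}

A Banach lattice $Z$ is \emph{of universal disposition for separable lattices}
if, for all separable $X\subseteq Y$, every embedding $X\to Z$ extends to an
embedding $Y\to Z$. Such lattices are constructed by transfinite induction in
\cite{AT}.

\begin{corollary}
The ultrapower of $\B$ along any nonprincipal ultrafilter on $\N$ is of universal
disposition for separable lattices.
\end{corollary}
\begin{proof}
The ultrapower $Z$ is an $\aleph_1$-saturated model of $T^*$ \cite[\S7]{BBHU}. We
may assume $Y\subseteq\B$. By quantifier elimination, an embedding $X\to Z$ is a
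partial elementary map from $\B$ to $Z$. By saturation it extends to a countable
dense subset of $Y$, and hence to $Y$.
\end{proof}

Lastly, let $P$ be the free Banach lattice over $\ell_1$. Its closed ideals form
a Polish space, in which $J_i\to J$ means that $\|x+J_i\|\to\|x+J\|$ for all
$x\in P$. Terms in the canonical generators are dense in $P$. Moreover, any dense
sequence in the unit ball of a Banach lattice $Y$ is the image of the generators
under a homomorphism $P\to Y$ which induces an isomorphism $P/J\cong Y$. See
\cite{Niw} for these facts.

\begin{corollary}
The ideals $J$ with $P/J\cong\B$ form a dense $G_\delta$ set.
\end{corollary}
\begin{proof}
Let $Q$ be a countable dense subset of the unit ball of $P$. Its image is dense
in the unit ball of each $P/J$. By Theorem~\ref{thm:cat} and continuity,
$P/J\cong\B$ exactly when the following holds for all $n$, all $x\in Q^n$, all
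$q$ in a countable dense subset of $S^1_{n+1}$ and all rational $\eps>0$: there
is $y\in Q$ such that, in $P/J$,
\[
D(\tp(x,y),q)<D(\tp(x),q|_n)+\eps .
\]
Each of these countably many conditions on $J$ is open, by
Lemma~\ref{lem:compact}.

For density, fix $J$ and embed $P/J$ in $\B$. Send the first $n$ generators of
$P$ to their images in $\B$, and the others to a dense sequence in the unit ball
of $\B$. The kernel $J_n$ satisfies $P/J_n\cong\B$, and $\|x+J_n\|=\|x+J\|$ for
every term $x$ in the first $n$ generators. Hence $J_n\to J$.
\end{proof}

\section{Other classes of Banach lattices}\label{sec:other}

A Banach lattice is \emph{$r$-convex with constant $C$} if
\[
\Big\|\Big(\sum_i|x_i|^r\Big)^{1/r}\Big\|\le C\Big(\sum_i\|x_i\|^r\Big)^{1/r}
\]
for all finite families $(x_i)$, with maxima in place of sums when $r=\infty$.
Let $\C_r$ be the class of lattices that are $r$-convex with constant one. To
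belong to $\C_r$ it suffices to satisfy the inequality for pairs. Note that
$\C_1$ is the class of all Banach lattices.

\begin{theorem}\label{thm:classes}
Let $\C$ be a class of Banach lattices which has a nonzero member and is closed
under isomorphisms, sublattices, ultraproducts and finite $\ell_\infty$-sums. The
following are equivalent:
\begin{enumerate}
\item the theory of $\C$ has a model completion;
\item $\C$ has the amalgamation property;
\item $\C=\C_r$ for some $1\le r\le\infty$.
\end{enumerate}
\end{theorem}

Such a class is axiomatizable and inductive, being closed under ultraproducts and
sublattices. The proof uses the following classical result, and a lemma which
carries Section~\ref{sec:types} over to $\C_r$.

\begin{theorem}[Krivine \cite{Krivine}; see \cite{Schep} and
{\cite[Theorem 1.f.7]{LT}}]\label{thm:kriv}
Let $X$ be a Banach lattice, and let $r$ be the supremum of the exponents for
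which $X$ is convex with some constant. If $r<\infty$, then for all $k$ and
$\eps>0$ there are $k$ disjoint vectors in $X$ which are $(1+\eps)$-equivalent to
the unit basis of $\ell_r^k$.
\end{theorem}

\begin{lemma}\label{lem:convex}
For $1\le r\le\infty$, let $S_n(r)$ be the set of $n$-types realized in $\C_r$,
and let $S^1_n(r)=S_n(r)\cap S^1_n$.
\begin{itemize}
\item[(a)] Restriction $S^1_{n+1}(r)\to S^1_n(r)$ is open.
\item[(b)] If $p\in S_{n+k}(r)$ and $q\in S_{n+l}(r)$ satisfy $p|_n=q|_n$, then
some member of $\C_r$ contains tuples with $\tp(a,a')=p$ and $\tp(a,b')=q$.
\item[(c)] The types realized in the lattices $\ell_\infty^m(\ell_r^k)$ are dense
in $S_n(r)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Case $r=1$.} For $q\in S^1_{n+1}$ and $p\in S_n^1$,
Theorem~\ref{thm:glue} gives $q'\in S^1_{n+1}$ with $q'|_n=p$ and
$D(q,q')\le D(p,q|_n)$. This proves (a). Part (b) is the case $\delta=0$ of the
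same theorem, and (c) is Lemma~\ref{lem:disc}.

\emph{Case $1<r<\infty$.} We use the usual convexification \cite[\S1.d]{LT}. Let
$\kappa(s)=(\operatorname{sgn}(s_i)|s_i|^r)_i$. The map
$f\mapsto f^\sharp=(f\circ\kappa)^{1/r}$ is an order automorphism of the positive
cone of $H_n$. It fixes each $|s_i|$, and
\[
(f+g)^\sharp=\big((f^\sharp)^r+(g^\sharp)^r\big)^{1/r},\qquad
(cf)^\sharp=c^{1/r}f^\sharp .
\]
Hence $q^\flat(f)=q(|f|^\sharp)^r$ defines an injection $S_n(r)\to S_n$. It is
onto: the only point to check is the triangle inequality for $q$, which follows
from that for $q^\flat$ by optimizing over $0<\theta<1$ in
$(f+g)^r\le\theta^{1-r}f^r+(1-\theta)^{1-r}g^r$.

This bijection is a homeomorphism for pointwise convergence. It maps $S^1_n(r)$
onto $S^1_n$, and commutes with restriction to any set of variables. It matches
the types realized in $\ell_\infty^m(\ell_r^k)$ with those realized in
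$\ell_\infty^m(\ell_1^k)$. So all three claims follow from the case $r=1$.

\emph{Case $r=\infty$.} By Kakutani's theorem \cite[Theorem 1.b.6]{LT}, the
members of $\C_\infty$ are the sublattices of spaces $C(K)$. So $S_n^1(\infty)$
consists of the types $q_F(f)=\max_F|f|$, with $F\subseteq[-1,1]^n$ nonempty and
compact. We may take $F$ star-shaped about $0$.

Such an $F$ is determined by $q_F$. Indeed, if $v\notin F$, then for large $C$
the function $(\rho(s)-C\operatorname{dist}(s,\R_+v))^+$ is larger at $v$ than
anywhere on $F$. The map $F\mapsto q_F$ is continuous on the compact space of
these sets with the Hausdorff metric, so it is a homeomorphism. Restriction of
types corresponds to projection of sets.

Part (b) follows by scaling and taking a fibre product, and (c) by approximating
$F$ with finite sets. For (a), let $F\subseteq[-1,1]^{n+1}$ and
$F_0\subseteq[-1,1]^n$ be compact and star-shaped, with $F_0$ within $\delta$ of
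the projection of $F$. The set
\[
\{(s',y): s'\in F_0,\text{ and }(s,y)\in F\text{ for some }s\text{ with }\rho(s-s')\le\delta\}
\]
is compact and star-shaped, projects onto $F_0$, and is within $\delta$ of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
$(3)\Rightarrow(1)$. Lemma~\ref{lem:convex}(b) and the compactness theorem give
amalgamation over common substructures. By Lemma~\ref{lem:convex}(a),
Theorem~\ref{thm:bh} applies.

$(1)\Rightarrow(2)$. Embed two extensions of a lattice into models of the model
completion. By quantifier elimination, these models have a common elementary
extension over that lattice. This extension belongs to $\C$.

$(2)\Rightarrow(3)$. Fix a finite exponent $u$ with $\C\not\subseteq\C_u$. Some
$X\in\C$ contains positive vectors $x_i$ such that $x=(\sum_ix_i^u)^{1/u}$ has
norm one and $c=\sum_i\|x_i\|^u<1$. Let $y$ be a nonzero positive vector in any
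$Y\in\C$, and amalgamate $X$ and $Y$ over $\R$, identifying $x$ with $y/\|y\|$.
In the amalgam,
\[
y=\Big(\sum_iy_i^u\Big)^{1/u}\quad\text{with }y_i\ge0\text{ and }
\sum_i\|y_i\|^u=c\,\|y\|^u .
\]
Apply this to each nonzero $x_i$, then to each of the new pieces, and so on. We
obtain decompositions of $x$ with $c^m$ in place of $c$, for every $m$. So either
$\C\subseteq\C_u$, or the $u$-convexity constants in $\C$ are unbounded.

Let $r$ be the supremum of the finite $u\ge1$ with $\C\subseteq\C_u$. The
function $(|s_1|^u+|s_2|^u)^{1/u}\in H_2$ depends continuously on
$u\in[1,\infty]$, so $\C\subseteq\C_r$.

We next show that $\ell_r^k\in\C$ for all $k$. If $r=\infty$ this is clear, since
$\R\in\C$. Otherwise, choose countably many members of $\C$ whose $u$-convexity
constants are unbounded for each rational $u>r$, and let $X$ be their $c_0$-sum.
It embeds in an ultraproduct of finite $\ell_\infty$-sums, so $X\in\C$. It is
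$r$-convex. It is not $u$-convex for any $u>r$, because convexity passes to
smaller exponents. By Theorem~\ref{thm:kriv}, after taking moduli, $\ell_r^k$
embeds in an ultrapower of $X$.

Thus $\C$ contains every $\ell_\infty^m(\ell_r^k)$. The types realized in $\C$
form a closed set, so by Lemma~\ref{lem:convex}(c) they include all of $S_n(r)$.
Hence $\C$ contains all finitely generated members of $\C_r$. Every Banach
lattice embeds in an ultraproduct of its finitely generated sublattices, so
$\C=\C_r$.
\end{proof}

\begin{example}
For $1<r<\infty$, consider the lattices in which $\|x+y\|^r\le\|x\|^r+\|y\|^r$
for all disjoint $x,y$. This class has the closure properties of
Theorem~\ref{thm:classes}. It contains $\ell_u$ exactly when $u\ge r$, so the
only class $\C_u$ that it could equal is $\C_r$. But it also contains weak $L_r$
with the norm $\sup_A|A|^{1/r-1}\int_A|f|$, which is not $r$-convex. So this
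class has neither amalgamation nor a model completion.
\end{example}

\section{Conclusions}\label{sec:concl}

The model theory and the dynamics known for the Gurarij space both have exact
counterparts for Banach lattices. Although finitely generated lattices can be
very large, their types are controlled by a compact set of Lipschitz functions.

Two questions remain. Theorem~\ref{thm:classes} assumes closure under
$\ell_\infty$-sums, and this cannot be dropped, as the class of $L_p$ lattices
shows. We do not know a classification of all Banach lattices with quantifier
elimination. Secondly, the nets used in Theorem~\ref{thm:dec} are very large, and
we have not determined the complexity of computing the values of sentences in
$T^*$.

\appendix

\section{Proof that harmonic splitting matches nearby lists}\label{sec:appendix}

We prove Lemma~\ref{lem:split}. View lists as finitely supported sequences, so
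that $\mt$ is the $\ell_1$ distance modulo permutations. It is a pseudometric,
and it is subadditive under concatenation. The same is then true of
\[
\mt_\infty(V,V')=\limsup_{M\to\infty}\mt(\spl_MV,\spl_MV').
\]
A matching of $V$ with $V'$ induces a matching of the split lists with the same
cost, so $\mt_\infty\le\mt$.

\begin{lemma}\label{lem:ray}
If $\lambda_1,\dots,\lambda_J\ge0$ have sum $1$, then
$\mt_\infty\big((v),(\lambda_1v,\dots,\lambda_Jv)\big)=0$.
\end{lemma}
\begin{proof}
The two split lists consist of the multiples of $v/h_M$ by the numbers
$(1/i)_{i\le M}$ and $(\lambda_j/i)_{j\le J,\,i\le M}$. For $t>0$, the numbers of
entries that are at least $t$ in these two families are
\[
N(t)=\min(M,\lfloor1/t\rfloor),\qquad
N'(t)=\sum_j\min(M,\lfloor\lambda_j/t\rfloor).
\]
Matching the families in decreasing order, after padding with zeros, costs
$\int_0^\infty|N(t)-N'(t)|\,dt$. For $t>1$ the integrand vanishes. For
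$1/M\le t\le1$ the minima have no effect, and it is at most $J$. For $t<1/M$ it
is at most $JM$. So the integral is at most $2J$, and the split lists are at
distance at most $2J\rho(v)/h_M$. This tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Put $\eta=\eps/(4R)$. Take a Lipschitz partition of unity on $\Omega_n$
subordinate to the balls of radius $\eta$ around the points of a finite set
$\Sigma\subseteq\Omega_n$, and extend it homogeneously. This gives nonnegative
Lipschitz functions $\lambda_\sigma\in H_n$ with
$\sum_\sigma\lambda_\sigma=\rho$, such that $\lambda_\sigma(v)>0$ implies
$\rho(v/\rho(v)-\sigma)\le\eta$. Let $C$ be the sum of their Lipschitz constants,
and put $\delta=\eps/(4C)$.

Given a list $V$ of mass at most $R$, perform three operations.
\begin{enumerate}
\item Replace each nonzero entry $v$ with the vectors
$\lambda_\sigma(v)\,v/\rho(v)$, for $\sigma\in\Sigma$.
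\item Move each of these vectors to $\lambda_\sigma(v)\sigma$.
\item For each $\sigma$, replace the vectors $\lambda_\sigma(v)\sigma$ with their
sum $V(\lambda_\sigma)\sigma$.
\end{enumerate}
By Lemma~\ref{lem:ray} and subadditivity, the first and third operations cost
nothing in $\mt_\infty$. The second costs at most $\eta R$. So $V$ is within
$\eta R$ of the list $(V(\lambda_\sigma)\sigma)_{\sigma\in\Sigma}$, and likewise
for $V'$. If $W(V,V')\le\delta$, it follows that
\[
\mt_\infty(V,V')\le2\eta R+\sum_\sigma|V(\lambda_\sigma)-V'(\lambda_\sigma)|
\le2\eta R+C\delta<\eps .\qedhere
\]
\end{proof}

\begin{thebibliography}{BBHU08}

\bibitem[AT23]{AT}
A.~Avil\'es and P.~Tradacete.
Amalgamation and injectivity in Banach lattices.
\emph{Int. Math. Res. Not.}, 2023. arXiv:2007.15261.

\bibitem[BBHU08]{BBHU}
I.~Ben~Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov.
Model theory for metric structures.
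In \emph{Model Theory with Applications to Algebra and Analysis}, vol.~2,
pages 315--427. Cambridge University Press, 2008.

\bibitem[BH17]{BH}
I.~Ben~Yaacov and C.~W.~Henson.
Generic orbits and type isolation in the Gurarij space.
\emph{Fund. Math.}, 237, 2017. arXiv:1211.4814.

\bibitem[BLLM22]{BLLM}
D.~Barto\v{s}ov\'a, J.~Lopez-Abad, M.~Lupini and B.~Mbombo.
The Ramsey property for Banach spaces and Choquet simplices.
\emph{J. Eur. Math. Soc.}, 24, 2022. arXiv:1708.01317.

\bibitem[BY15]{BY}
I.~Ben~Yaacov.
Fra\"iss\'e limits of metric structures.
\emph{J. Symb. Log.}, 80, 2015.

\bibitem[EFKV17]{EFKV}
C.~J.~Eagle, I.~Farah, E.~Kirchberg and A.~Vignati.
Quantifier elimination in C$^*$-algebras.
\emph{Int. Math. Res. Not.}, 2017.

\bibitem[FLMT20]{FLMT}
V.~Ferenczi, J.~Lopez-Abad, B.~Mbombo and S.~Todorcevic.
Amalgamation and Ramsey properties of $L_p$ spaces.
\emph{Adv. Math.}, 369, 2020. arXiv:1903.05504.

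\bibitem[GL18]{GL}
I.~Goldbring and M.~Lupini.
Model-theoretic aspects of the Gurarij operator system.
\emph{Israel J. Math.}, 226, 2018.

\bibitem[GM83]{GM}
M.~Gromov and V.~D.~Milman.
A topological application of the isoperimetric inequality.
\emph{Amer. J. Math.}, 105, 1983.

\bibitem[GP80]{GlP}
A.~M.~W.~Glass and K.~R.~Pierce.
Existentially complete abelian lattice-ordered groups.
\emph{Trans. Amer. Math. Soc.}, 261, 1980.

\bibitem[GP07]{GP}
T.~Giordano and V.~Pestov.
Some extremely amenable groups related to operator algebras and ergodic theory.
\emph{J. Inst. Math. Jussieu}, 6, 2007.

\bibitem[HR11]{HR}
C.~W.~Henson and Y.~Raynaud.
Quantifier elimination in the theory of $L_p(L_q)$-Banach lattices.
\emph{J. Log. Anal.}, 3, 2011.

\bibitem[Kri76]{Krivine}
J.-L.~Krivine.
Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es.
\emph{Ann. of Math.}, 104, 1976.

\bibitem[LL17]{LL}
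X.~Li and Y.~Lin.
Generalized Wasserstein distance and weak convergence of sublinear expectations.
\emph{J. Theoret. Probab.}, 30, 2017. arXiv:1505.04954.

\bibitem[LT79]{LT}
J.~Lindenstrauss and L.~Tzafriri.
\emph{Classical Banach Spaces II}. Springer, 1979.

\bibitem[MT14]{MT}
J.~Melleray and T.~Tsankov.
Extremely amenable groups via continuous logic. arXiv:1404.4590, 2014.

\bibitem[Niw26]{Niw}
M.~Niwi\'nski.
Polish spaces of separable Banach lattices. arXiv:2607.08064, 2026.

\bibitem[Pes07]{Pestov}
V.~Pestov.
The isometry group of the Urysohn space as a L\'evy group.
\emph{Topology Appl.}, 154, 2007.

\bibitem[Sch92]{Schep}
A.~R.~Schep.
Krivine's theorem and the indices of a Banach lattice.
\emph{Acta Appl. Math.}, 27, 1992.

\bibitem[Ste86]{Steele}
J.~M.~Steele.
An Efron--Stein inequality for nonsymmetric statistics.
\emph{Ann. Statist.}, 14, 1986.

\bibitem[Tur23]{Tursi}
M.~A.~Tursi.
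A separable universal homogeneous Banach lattice.
\emph{Int. Math. Res. Not.}, 2023. arXiv:2008.06658.

\bibitem[Vil09]{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[WSN$^+$25]{Wild}
P.~Wild, L.~Schr\"oder, P.~Nora, B.~K\"onig and J.~Forster.
Case studies in generalized Kantorovich--Rubinstein duality.
arXiv:2510.23552, 2025.

\end{thebibliography}

\end{document}
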